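\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kn}{|\hspace{-0.3mm}|\hspace{-0.3mm}|}
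\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Characteristic equations for forward and backward\\stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the long-time behavior in mean square of a linear stochastic Volterra integral equation (SVIE) of convolution type is governed by a characteristic equation whose roots are pairs of matrices. The kernels may be singular, and the equation may contain infinitely many iterated It\^o integrals. The main tool is a Laplace transform of adapted processes which turns both Lebesgue and It\^o convolutions into matrix products. Above the growth rate of the data, we prove that the mean-square exponents of the solutions lie in a discrete set, and that the exponent of each solution is the supremum of the real parts of the roots excited by its free term. For every exponential weight outside the discrete set, the dual infinite horizon Type-II backward equation is solvable for all free terms, without any smallness condition, and the solutions of the homogeneous equation are spanned by explicit exponential solutions. We also obtain a Paley--Wiener theorem for the resolvent, transfer functions for all time-invariant operators on adapted processes, and a spectral factorization theorem.
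\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra integral equations; backward stochastic Volterra integral equations; Paley--Wiener theorem; characteristic equation; spectral factorization.

\tableofcontents

\section{Introduction}

This paper develops a frequency domain theory for linear stochastic Volterra integral equations (SVIEs) on the half-line and for the backward equations (BSVIEs) dual to them. The basic example is
\begin{equation}\label{eq_SVIE0}
X(t)=\varphi(t)+\int_0^tj(t-s)X(s)\rd s+\int_0^tk(t-s)X(s)\rd W(s),\quad t>0,
\end{equation}
where $W$ is a one-dimensional Brownian motion and $j,k$ are matrix-valued functions. If $j$ and $k$ are multiples of $t^{\alpha-1}$ with $\alpha\in(\frac12,1]$, this is a Caputo fractional stochastic differential equation (SDE). Its dual is a Type-II BSVIE in the sense of Yong~\cite{Yo08}:
\begin{equation}\label{eq_BSVIE0}
Y(t)=\psi(t)+\bE_t\Bigl[\int_t^\infty j(s-t)^*Y(s)\rd s\Bigr]+\int_t^\infty k(s-t)^*Z(s,t)\rd s,\quad t>0,
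\end{equation}
where $Y(s)=\bE[Y(s)]+\int_0^sZ(s,t)\rd W(t)$.

Hamaguchi~\cite{Ha23} solved such equations on a bounded interval by variation of constants formulae. The resolvent involves a random kernel and iterated It\^o integrals of all orders. The natural setting is therefore the class of \emph{generalized} SVIEs $X=\varphi+J\ast X+K\star X$ introduced there. We write a generalized SVIE of convolution type and its dual as
\begin{equation}\label{eq_main}
X=\varphi+AX,\qquad Y=\psi+A^*Y.
\end{equation}
The applications proposed in \cite{Ha23} are qualitative: perturbation theory, invariant manifolds and linear-quadratic control. For deterministic equations these theories need a second ingredient besides the resolvent, namely the characteristic equation $\det(I-\hat j(z))=0$. Its roots decide whether the resolvent is integrable, which is the Paley--Wiener theorem. They also give the possible growth rates of solutions, and the corresponding exponential solutions of the dual equation tell which free terms produce which rate (see \cite[Chapters 2 and 7]{GLS90}). This approach breaks down for \eqref{eq_SVIE0}, since the usual Laplace transform of the It\^o term cannot be expressed by the Laplace transform of $X$ at the same point.

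Several substitutes are known. For equations of the form \eqref{eq_SVIE0} and for delay equations, mean-square stability can be decided from a deterministic renewal equation for the second moments; see Appleby, Mao and Riedle~\cite{AMR09}, Filo and Bamieh~\cite{FB18}, and Appleby and Tai~\cite{AT26}. This reduction does not extend to a general $A$, in which integrals of different orders are correlated. Dokuchaev~\cite{Do11} obtained a frequency criterion for controlled SDEs by a reduction to a deterministic problem. Alpay and Levanony~\cite{AL08} have transfer functions for a different class of stochastic systems, built on the Wick product. For infinite horizon BSVIEs, Hamaguchi~\cite{Ha21} raised the question of unique solvability for every free term in a given weighted space. The sufficient condition proved there, which also covers nonlinear equations, is for \eqref{eq_BSVIE0} the smallness condition $\|e^{-\lambda t}j\|_{L^1}+\|e^{-\lambda t}k\|_{L^2}<1$ on the weight $\lambda$.

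Our idea is to replace the exponential $e^{-zt}$ by the solution of the matrix SDE
\begin{equation}\label{eq_Phi}
\mathrm{d}\Phi_z(t)=-\Lambda\Phi_z(t)\rd t+C\Phi_z(t)\rd W(t),\qquad\Phi_z(0)=I.
\end{equation}
Here the frequency $z=(\Lambda,C)$ is a pair of square matrices of any finite size. The role of the real part of $z$ is played by the mean-square decay rate $\rho(z)$ of $\Phi_z$. The transform $\hat\xi(z)=\bE\int_0^\infty\xi(t)\Phi_z(t)\rd t$ turns the SVIE into the matrix equation $(I-\hat A(z))\hat X(z)=\hat\varphi(z)$, and we call
\[
\det(I-\hat A(z))=0
\]
the \emph{characteristic equation}. For the fractional Black--Scholes equation of \cite{Ha23}, with drift $\mu$ and volatility $\sigma$, it reads $\det(\Lambda^\alpha-\mu I-\sigma C)=0$.

It is easy to see that a root with $\rho(z)>0$ causes instability. The main result, Theorem~\ref{theo_main}, says that the roots account for everything. Suppose that $A$ and $\varphi$ have exponential growth rate at most $\gamma$. If the mean-square exponent $\chi(X)$ of the solution exceeds $\gamma$, then
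\[
\chi(X)=\sup\bigl\{\rho(z)\,\big|\,\rho(z)>\gamma,\ \operatorname{ran}\hat\varphi(z)\not\subset\operatorname{ran}(I-\hat A(z))\bigr\},
\]
and this number belongs to a discrete set $\Sigma$ which depends only on $A$. For every weight $\lambda>\gamma$ outside $\Sigma$, the BSVIE is solvable for all free terms. Its solutions are unique up to the closed span of explicit processes attached to the roots with $\rho(z)>\lambda$. In particular, this gives an exact answer to the question of \cite{Ha21} for the equations \eqref{eq_main}.

The deterministic proofs rely on the facts that roots are isolated and that the solution space of the homogeneous dual equation is finite-dimensional. Both facts fail here, and no bound on the size of the matrices is possible (Example~\ref{exam_FBS}). We prove the discreteness of $\Sigma$ by solving a Lyapunov-type equation in the algebra of kernels. We construct roots by a perturbation argument for subspaces of finite codimension.

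The starting point is that Laguerre functions of the gaps between the integration times identify the space of adapted processes with the full Fock space over two letters (Lemma~\ref{lemm_basis}). This connects SVIEs with the noncommutative function theory of Popescu~\cite{Po95,Po99} and Davidson and Pitts~\cite{DP99}. Under this identification, the isometry in the proof of Theorem~\ref{theo_transfer} is Popescu's Poisson kernel, and Theorem~\ref{theo_factor} refines his factorization of multi-Toeplitz operators. Jury, Martin and Shamovich~\cite{JMS21} showed that the spectrum of a \emph{rational} multiplier of the Fock space is determined by its values at finite matrices. Rational multipliers correspond to finite-dimensional SDEs, whereas Volterra kernels are in general not rational. Laguerre expansions of Wiener functionals go back to Wiener~\cite{Wi58}, and a Cayley transform related to ours was applied to stochastic Riccati equations by Guo and Liang~\cite{GL23}.

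The contributions of the paper are the following.
\begin{itemize}
\item We show that every time-invariant operator on adapted processes has a transfer function which determines its norm, invertibility and positivity. A Paley--Wiener theorem for the resolvent follows.
\item We prove a spectral factorization theorem within the algebra of stochastic convolution kernels, and apply it to linear-quadratic control.
\item We prove that infinite horizon generalized BSVIEs are solvable for all weights outside a discrete set, and describe all their solutions.
\item We determine the growth rates of the resolvent and of individual solutions from the characteristic equation.
\end{itemize}
Section~\ref{sec_pre} introduces the algebra of kernels. Section~\ref{sec_Laplace} treats the Laplace transform, and Section~\ref{sec_factor} the spectral factorization. The main theorem is proved in Section~\ref{sec_char}, which ends with examples.

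\subsection*{Notations}

Let $(\cF_t)_{t\geq0}$ be the augmented filtration of $W$, and $\bE_t:=\bE[\,\cdot\,|\cF_t]$. Scalars are complex, and ${}^*$ denotes the adjoint. We write $\cH$ for the Hilbert space of scalar adapted processes with $\|\xi\|^2=\bE\int_0^\infty|\xi(t)|^2\rd t<\infty$. For $\lambda\in\bR$ and $\bC^d$-valued processes $\xi,Y$, put
\[
\cH^d_\lambda:=\{\xi\,|\,e^{-\lambda t}\xi\in\cH^d\},\qquad\chi(\xi):=\inf\{\lambda\,|\,\xi\in\cH^d_\lambda\},\qquad\langle\xi,Y\rangle:=\bE\int_0^\infty Y(t)^*\xi(t)\rd t.
\]
The pairing identifies $\cH^d_{-\lambda}$ with the dual of $\cH^d_\lambda$. We set $H_0:=\bC$ and $H_n:=L^2((0,\infty)^n)$. Functions and processes are extended by zero to negative arguments. Operators on $\cH$ act componentwise on $\cH^d$. An operator $T$ is \emph{bounded below} if $\|T\xi\|\geq\delta\|\xi\|$ for some $\delta>0$ and all $\xi$.

\section{Preliminaries}\label{sec_pre}

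\subsection{The Wiener--It\^o chaos expansion in gap variables}

By the Wiener--It\^o theorem (see \cite[Section 2.1]{Ha23}), every $\xi\in\cH$ has a unique expansion
\[
\xi(t)=\xi_1(t)+\sum_{n=1}^\infty\int_{t>t_1>\dots>t_n>0}\xi_{n+1}(t-t_1,\dots,t_{n-1}-t_n,t_n)\rd W(t_n)\cdots\rd W(t_1)
\]
with $\xi_n\in H_n$ and $\|\xi\|^2=\sum_n\|\xi_n\|^2$. We thus identify $\cH$ with $\bigoplus_{n\geq1}H_n$. The time $t$ is the sum of the arguments of $\xi_n$. An operator has \emph{degree} $n\in\mathbb Z$ if it maps each $H_m$, $m\geq1$, into $H_{m+n}$, and to zero when $m+n\leq0$.

For $s\geq0$ and $h\in H_n$, define
\[
(\tau_s\xi)(t):=\xi(t-s),\qquad(L(h)\xi)(t):=\int_{t>t_1>\dots>t_n>0}h(t-t_1,\dots,t_{n-1}-t_n)\xi(t_n)\rd W(t_n)\cdots\rd W(t_1),
\]
where $L(h)=hI$ if $n=0$. In gap variables, $\tau_s$ translates the first argument and $L(h)\xi=h\otimes\xi$. Put $\tau_{-s}:=\tau_s^*$, so that $\tau_r^*\tau_s=\tau_{s-r}$ for $r,s\geq0$. For $B=L(h)\tau_r$ with $h\in H_n$, $r\geq0$, and for $h'\in H_m$, we have
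\begin{equation}\label{eq_rules}
BL(h')=L(Bh')\ \ (m\geq1),\qquad B^*L(h')=L(B^*h')\ \ (m>n),\qquad B^*L(h')=\langle h',h\rangle\tau_r^*\ \ (m=n).
\end{equation}

Let $\ell(t):=\sqrt2e^{-t}$ and
\[
S_0:=I-2\int_0^\infty e^{-s}\tau_s\rd s,\qquad S_1:=L(\ell).
\]
For a word $w=w_1\cdots w_n$ in the letters $0,1$, we write $|w|=n$ and $S_w=S_{w_1}\cdots S_{w_n}$. The empty word gives the identity.

\begin{lemm}\label{lemm_basis}
The processes $e_w:=S_w\ell$ form an orthonormal basis of $\cH$.
\end{lemm}

\begin{proof}
The function $\ell_k:=S_0^k\ell$ has Laplace transform $\sqrt2(z-1)^k/(z+1)^{k+1}$. Hence $(\ell_k)_{k\geq0}$ is the Laguerre orthonormal basis of $H_1$. Each word can be written uniquely as $w=0^{k_1}10^{k_2}1\cdots10^{k_n}$, and then $e_w=\ell_{k_1}\otimes\dots\otimes\ell_{k_n}$.
\end{proof}

Define $U_0,U_1$ by $U_ie_w:=e_{wi}$. These are isometries with orthogonal ranges, and they commute with $S_0$ and $S_1$. We denote by $\cP_N$ the span of $\{e_w\,|\,|w|\leq N\}$. A \emph{polynomial} is a finite linear combination of the operators $S_w$.

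\subsection{Stochastic convolution kernels}

\begin{defi}
Let $\cW$ be the space of sequences $a=(a_n)_{n\geq0}$ of $H_n$-valued measures on $[0,\infty)$ of the form $a_n(\mathrm ds)=k_n\delta_0(\mathrm ds)+j_n(s)\rd s$ such that
\[
\kn a\kn:=\sum_{n=0}^\infty\Bigl(\|k_n\|_{H_n}+\int_0^\infty\|j_n(s)\|_{H_n}\rd s\Bigr)<\infty.
\]
We identify $a$ with the operator $\sum_n\int L(a_n(\mathrm ds))\tau_s$ on $\cH$. The number $c(a):=k_0$ is the \emph{constant term} of $a$. We write $a_+:=a-a_0$ and $\cW_+:=\{a\in\cW\,|\,a_0=0\}$.
\end{defi}

The operator has norm at most $\kn a\kn$, and its action on deterministic functions determines the sequence. With $g=(t-t_1,\dots,t_{n-1}-t_n)$, its term of degree $n\geq1$ is
\[
\int_{t>t_1>\dots>t_n>0}\Bigl\{k_n(g)\xi(t_n)+\int_0^{t_n}j_n(t_n-s)(g)\,\xi(s)\rd s\Bigr\}\rd W(t_n)\cdots\rd W(t_1).
\]
The terms with $k_n$ form the product $K\star\xi$ of \cite{Ha23}. If the $j_n$ also have summable $L^2$-norms, the remaining terms form the product $J\ast\xi$, by the stochastic Fubini theorem. Equation \eqref{eq_SVIE0} is the case $A=\int j(s)\tau_s\rd s+L(k)$. By It\^o's isometry, $Y=\psi+A^*Y$ is then \eqref{eq_BSVIE0}. In general it is the infinite horizon version of the generalized BSVIE of \cite[Section 4]{Ha23}. On matrices over $\cW$ we use the sum of the norms of the entries.

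For $\lambda\in\bR$, let $a^{(\lambda)}$ be obtained by multiplying each $a_n$ by $e^{-\lambda(g_1+\dots+g_n+s)}$. We say that a sequence $a$ of the above form has \emph{growth rate at most} $\gamma\in[-\infty,\infty)$ if $a^{(\lambda)}\in\cW$ for every $\lambda>\gamma$. Such a kernel acts boundedly on $\cH_\lambda$, and
\begin{equation}\label{eq_damp}
e^{-\lambda t}a\xi=a^{(\lambda)}(e^{-\lambda t}\xi).
\end{equation}
Fractional kernels have $\gamma=0$, and kernels with finite memory have $\gamma=-\infty$.

Let $E_N$ be the span of the functions $s^ke^{-s}$, $0\leq k\leq N$. Let $\cV_N$ be the finite-dimensional space of kernels with $k_n\in E_N^{\otimes n}$ and $j_n\in E_N^{\otimes(n+1)}$ for $n\leq N$, and $a_n=0$ for $n>N$.

\begin{lemm}\label{lemm_alg}
\begin{itemize}
\item[(i)] $\cW$ is a unital Banach algebra, and $c$ is multiplicative.
\item[(ii)] The set $\bigcup_N\cV_N$ consists of polynomials and is dense in $\cW$.
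\item[(iii)] For $\ep>0$, the map $a\mapsto a^{(\ep)}$ is a contractive homomorphism of $\cW$ which depends analytically on $\ep$ in operator norm. For each $a$, we have $a^{(\ep)}\to c(a)$ in $\cW$ as $\ep\to\infty$.
\end{itemize}
\end{lemm}

\begin{proof}
Assertion (i) follows from the first rule in \eqref{eq_rules} and $\tau_r\tau_s=\tau_{r+s}$. For (ii), note that $L(\ell_k)=S_0^kS_1$ and that $(I-S_0)^{k+1}$ is a nonzero multiple of $\int s^ke^{-s}\tau_s\rd s$. Moreover, $\bigcup_NE_N$ is dense in both $L^1(0,\infty)$ and $L^2(0,\infty)$. Assertion (iii) follows from \eqref{eq_damp}, the analyticity of $\ep\mapsto e^{-\ep x}\in L^\infty(0,\infty)$, and dominated convergence.
\end{proof}

Let $\cB$ be the algebra of operators $T=\sum_{n\in\mathbb Z}T_n$ on $\cH^d$, where $T_n$ has degree $n$ and $\sum_n\|T_n\|<\infty$. It contains $\cW^{d\times d}$ and is closed under adjoints. Each column of $b\in\cW_+^{d\times d}$ is an $\cH^d$-valued measure $\sum_{n\geq1}b_n(\mathrm ds)$. Applying $T\in\cB$ to the values of these measures gives a new element of $\cW_+^{d\times d}$, which we denote by $T\cdot b$. Clearly $T\cdot(T'\cdot b)=(TT')\cdot b$. By \eqref{eq_rules}, $a\cdot b=ab$ for $a\in\cW^{d\times d}$.

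\begin{lemm}\label{lemm_inverse}
If $T\in\cB$ is invertible on $\cH^d$, then $T^{-1}\in\cB$. If $F\in\cW^{d\times d}$ is invertible on $\cH^d$, then $F^{-1}\in\cW^{d\times d}$.
\end{lemm}

\begin{proof}
For $|\zeta|=1$, let $\Gamma_\zeta$ be multiplication by $\zeta^m$ on $H_m^d$. Then $\sum_n\zeta^nT_n=\Gamma_\zeta T\Gamma_\zeta^{-1}$ is invertible for every $\zeta$. By the theorem of Bochner and Phillips~\cite{BP42}, the inverse of a pointwise invertible, absolutely convergent Fourier series with values in a Banach algebra is again such a series. The $n$-th Fourier coefficient of $\Gamma_\zeta T^{-1}\Gamma_\zeta^{-1}$ has degree $n$. Hence $T^{-1}\in\cB$.

Let $f(z):=\int e^{-zs}F_0(\mathrm ds)$. For $\operatorname{Re}z>0$ and $v\in\bC^d$, we have $F^*(e^{-\bar zt}v)=e^{-\bar zt}f(z)^*v$. Thus $\inf_{\operatorname{Re}z>0}|\det f(z)|>0$. By the classical Paley--Wiener theorem \cite[Theorem 2.4.1]{GLS90}, this implies that $F_0$ has a convolution inverse $F_0^{-1}\in(\bC\delta_0+L^1(0,\infty))^{d\times d}$. Write $FF_0^{-1}=I+b$ with $b\in\cW_+^{d\times d}$. Then $G:=F_0^{-1}-F^{-1}\cdot b$ belongs to $\cW^{d\times d}$ and satisfies $FG=I$.
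\end{proof}

\section{The Laplace transform of adapted processes}\label{sec_Laplace}

\subsection{Matrix frequencies}

\begin{defi}
A \emph{frequency} of size $p\geq1$ is a pair $z=(\Lambda,C)$ of $p\times p$ matrices. Its \emph{real part} is $\rho(z):=-\chi(\Phi_z)$, where $\Phi_z$ solves \eqref{eq_Phi}. We denote by $\bH$ the set of frequencies, of all sizes, for which $\Lambda+\Lambda^*-CC^*$ is positive definite. If $\xi\in\cH_\lambda$ and $\rho(z)>\lambda$, the \emph{Laplace transform} of $\xi$ at $z$ is
\[
\hat\xi(z):=\bE\int_0^\infty\xi(t)\Phi_z(t)\rd t\in\bC^{p\times p}.
\]
\end{defi}

By It\^o's formula,
\begin{equation}\label{eq_second}
\bE[\Phi_z(t)M\Phi_z(t)^*]=e^{t\cA}M,\qquad\cA M:=-\Lambda M-M\Lambda^*+CMC^*.
\end{equation}
The maps $e^{t\cA}$ preserve positive semidefiniteness, so their norms are comparable to $\operatorname{tr}e^{t\cA}I$. Hence $-2\rho(z)$ is the largest real part of an eigenvalue of $\cA$. For $p=1$ we get $\rho(z)=\operatorname{Re}\Lambda-|C|^2/2$.

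The $H_n$-component of $\Phi_z$ is $e^{-g_1\Lambda}Ce^{-g_2\Lambda}\cdots Ce^{-g_n\Lambda}$. Consequently, if $\rho(z)>0$, then
\[
\widehat{\tau_s\xi}=e^{-s\Lambda}\hat\xi,\qquad\widehat{L(h)\xi}=\hat h\,C\,\hat\xi\qquad(\xi\in\cH,\ h\in H_n,\ n\geq1).
\]
For $a\in\cW$ we obtain the convolution theorem
\begin{equation}\label{eq_conv}
\widehat{a\xi}(z)=\hat a(z)\hat\xi(z),\qquad\hat a(z):=\sum_{n=0}^\infty\iint e^{-g_1\Lambda}C\cdots e^{-g_n\Lambda}C\,e^{-s\Lambda}\,a_n(\mathrm ds)(g)\rd g.
\end{equation}
Replacing $\Lambda$ by $\Lambda+\lambda$ multiplies $\Phi_z$ by $e^{-\lambda t}$ and adds $\lambda$ to $\rho(z)$. Also $\widehat{a^{(\lambda)}}(\Lambda,C)=\hat a(\Lambda+\lambda,C)$. Thus \eqref{eq_conv} holds whenever $a^{(\lambda)}\in\cW$, $\xi\in\cH_\lambda$ and $\rho(z)>\lambda$. Vectors and matrices are transformed entrywise. So $\hat\xi(z)$ is a $dp\times p$ matrix for $\xi\in\cH^d$, and $\hat A(z)$ is a $dp\times dp$ matrix for $A\in\cW^{d\times d}$.

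\begin{lemm}\label{lemm_Cayley}
\begin{itemize}
\item[(i)] We have $\rho(z)>0$ if and only if $(M^{-1}\Lambda M,M^{-1}CM)\in\bH$ for some invertible matrix $M$.
\item[(ii)] The formulae $x_0=(\Lambda-1)(\Lambda+1)^{-1}$ and $x_1=\sqrt2(\Lambda+1)^{-1}C$ define a bijection from $\bH$ onto the set of pairs of matrices with $x_0x_0^*+x_1x_1^*<I$. On $\bH$, the matrix $\hat\ell=\sqrt2(\Lambda+1)^{-1}$ is invertible, and
\begin{equation}\label{eq_hatbasis}
\hat e_w=x_w\hat\ell,\qquad\widehat{U_i\xi}=\hat\xi\,\hat\ell^{-1}x_i\hat\ell.
\end{equation}
\end{itemize}
\end{lemm}

\begin{proof}
(i) Similarities do not change $\rho$. If $z\in\bH$, then $\cA I\leq-\ep I$ for some $\ep>0$, and hence $e^{t\cA}I\leq e^{-\ep t}I$. Conversely, if $\rho(z)>0$, then $P:=\int_0^\infty e^{t\cA}I\rd t$ is positive definite and $\cA P=-I$. We can then take $M=P^{1/2}$.

(ii) We have
\[
I-x_0x_0^*-x_1x_1^*=2(\Lambda+1)^{-1}(\Lambda+\Lambda^*-CC^*)(\Lambda^*+1)^{-1},
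\]
and the inverse map is given by $\Lambda=(1+x_0)(1-x_0)^{-1}$ and $C=(\Lambda+1)x_1/\sqrt2$. Since $\hat S_i=x_i$, the first identity in \eqref{eq_hatbasis} follows from \eqref{eq_conv}. It gives the second identity for $\xi=e_w$, and hence for every $\xi$.
\end{proof}

\subsection{Transfer functions and a Paley--Wiener theorem}

For $s\geq0$ and an $\cF_s$-measurable $\eta\in L^2(\Omega)$, let
\[
(\vartheta_{s,\eta}\xi)(t):=\eta\,\xi^s(t-s),
\]
where $\xi^s$ is the functional $\xi$ evaluated on the Brownian motion $W(s+\cdot)-W(s)$. Thus the input is restarted at time $s$ with an amplitude known at that time. By independence, $\|\vartheta_{s,\eta}\xi\|=\|\eta\|_{L^2}\|\xi\|$.

\begin{defi}
A bounded operator on $\cH^d$ is \emph{time-invariant} if it commutes with every $\vartheta_{s,\eta}$.
\end{defi}

It is immediate from their definitions that $\tau_r$, $r\geq0$, and $L(h)$ are time-invariant. Hence so is every element of $\cW^{d\times d}$.

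\begin{theo}\label{theo_transfer}
Let $T$ be time-invariant. For each $z\in\bH$ there is a unique matrix $\hat T(z)$ such that $\widehat{T\xi}(z)=\hat T(z)\hat\xi(z)$ for all $\xi\in\cH^d$. Moreover:
\begin{itemize}
\item[(i)] $\|T\|=\sup_{z\in\bH}\|\hat T(z)\|$.
\item[(ii)] $T$ is invertible if and only if every $\hat T(z)$ is invertible and $\sup_{z\in\bH}\|\hat T(z)^{-1}\|<\infty$.
\item[(iii)] $T+T^*\geq0$ if and only if $\hat T(z)+\hat T(z)^*\geq0$ for every $z\in\bH$.
\end{itemize}
\end{theo}

\begin{proof}
First, we show that $T$ commutes with $U_0$ and $U_1$. The operator $\vartheta_{s,1}$ translates the last gap variable, so $U_0=I-2\int_0^\infty e^{-s}\vartheta_{s,1}\rd s$. For $\delta>0$, let $\eta_i:=W(i\delta)-W((i-1)\delta)$. The operators $\vartheta_{i\delta,\eta_i}$ have orthogonal ranges, and $\sum_{i\geq1}\ell(i\delta)\vartheta_{i\delta,\eta_i}$ is a contraction. It maps $\xi\in H_n$ to
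\[
\xi(g_1,\dots,g_{n-1},g_n+g_{n+1}-\bar g)\,\ell(\bar g),\qquad\bar g:=\delta\lceil g_{n+1}/\delta\rceil.
\]
As $\delta\downarrow0$, this converges to $\xi\otimes\ell=U_1\xi$, which proves the claim.

Define $T_w\in\bC^{d\times d}$ by $T(v\ell)=\sum_w(T_wv)e_w$ for $v\in\bC^d$. By the claim,
\begin{equation}\label{eq_Tw}
T(ve_u)=\sum_w(T_wv)e_{wu}.
\end{equation}
By \eqref{eq_hatbasis} and the continuity of $\xi\mapsto\hat\xi(z)$, the series $\hat T(z):=\sum_wT_w\otimes x_w$ converges and has the required property. Uniqueness holds because $\hat\ell$ is invertible.

Second, fix $z\in\bH$ of size $p$, and put $D:=(\Lambda+\Lambda^*-CC^*)^{1/2}$. Define $V:\bC^{dp}\to\cH^d\otimes\bC^p$ by $(Vv)_i:=D\Phi_z^*v_i$, where $v=(v_1,\dots,v_d)$ and $v_i\in\bC^p$. Since $\int_0^\infty e^{t\cA}D^2\rd t=-\int_0^\infty e^{t\cA}\cA I\rd t=I$, formula \eqref{eq_second} shows that $V$ is an isometry. We have $V^*(\xi\otimes y)=\hat\xi(z)Dy$, and therefore
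\[
(T^*\otimes I)V=V\hat T(z)^*.
\]
This gives $\|\hat T(z)\|\leq\|T\|$ and the ``only if'' parts of (ii) and (iii).

Lastly, let $\Pi_N$ be the orthogonal projection onto $\cP_N$, and let $T^N$ be the compression of $T$ to $\cP_N^d$. For $0<r<1$, the matrices $x_i=r\Pi_NS_i|_{\cP_N}$ correspond to a point $z_r\in\bH$. By \eqref{eq_Tw}, $\hat T(z_r)\to T^N$ as $r\uparrow1$. This completes the proofs of (i) and (iii). Under the condition in (ii), the inverses of the $T^N$ exist and are uniformly bounded. By \eqref{eq_Tw}, $\Pi_NT=T^N\Pi_N$. Letting $N\to\infty$ in this identity and in its adjoint, we see that both $T$ and $T^*$ are bounded below.
\end{proof}

Together with Lemma~\ref{lemm_inverse}, part (ii) gives the following stochastic Paley--Wiener theorem.

\begin{cor}\label{cor_PW}
For $A\in\cW^{d\times d}$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a resolvent $R\in\cW^{d\times d}$, that is, $R=A+AR=A+RA$.
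\item[(b)] The SVIE $X=\varphi+AX$ has a unique solution in $\cH^d$ for every $\varphi\in\cH^d$.
\item[(c)] The BSVIE $Y=\psi+A^*Y$ has a unique solution in $\cH^d$ for every $\psi\in\cH^d$.
\item[(d)] The matrices $I-\hat A(z)$, $z\in\bH$, have uniformly bounded inverses.
\end{itemize}
In this case $X=\varphi+R\varphi$, $Y=\psi+R^*\psi$ and $I+\hat R=(I-\hat A)^{-1}$.
\end{cor}

Condition (d) is uniform over matrices of all sizes, so compactness does not reduce it to the nonvanishing of a determinant. We deal with this problem in Section~\ref{sec_char}.

\section{Spectral factorization}\label{sec_factor}

Let $\cT$ be the set of operators $T=p+q^*$ with $p,q\in\cW^{d\times d}$. These are sums of a forward and a backward Volterra operator. If $p+q^*=0$, then $p_+=q_+=0$ by comparison of degrees. On $H_1^d$ we are left with a classical Wiener--Hopf operator, which determines its kernel. Hence $p$ and $q$ are constants. It follows that the decomposition of $T\in\cT$ is unique if we require $c(q)=0$. We then write $[T]:=p$. Uniqueness also gives
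\begin{equation}\label{eq_sa}
T=T^*\quad\Longrightarrow\quad c([T])=c([T])^*\ \text{ and }\ T=[T]+[T]^*-c([T]).
\end{equation}

\begin{lemm}\label{lemm_corr}
Let $a,b\in\cW^{d\times d}$.
\begin{itemize}
\item[(i)] We have $a^*b\in\cT$, $\kn[a^*b]\kn\leq\kn a\kn\,\kn b\kn$ and $[a^*b]_+=a^*\cdot b_+$.
\item[(ii)] For $T\in\cT$, we have $a^*Tb\in\cT$ and $[a^*T]=[a^*[T]]$. If $b_0=0$, then $[Tb]_+=T\cdot b$.
\item[(iii)] For $\ep\geq0$, we have $[a^*b^{(\ep)}]=[(a^{(\ep)})^*b]^{(\ep)}$.
\item[(iv)] For fixed $b$, the real-linear map $a\mapsto[a^*b]$ is compact on $\cW^{d\times d}$.
\end{itemize}
\end{lemm}

\begin{proof}
Working entrywise, we may assume $d=1$. The operator $a^*b$ is an absolutely convergent sum of integrals of terms $B^*L(h')\tau_s$, where $B=L(h)\tau_r$, $h\in H_n$ and $h'\in H_m$. By \eqref{eq_rules}, such a term equals
\begin{equation}\label{eq_terms}
L(B^*h')\tau_s\quad\text{if }m>n,\qquad\qquad\langle h',h\rangle\tau_{s-r}\quad\text{if }m=n.
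\end{equation}
The terms with $m>n$, together with those with $m=n$ and $s\geq r$, add up to an element of $\cW$ of norm at most $\kn a\kn\,\kn b\kn$. By symmetry, the remaining terms add up to the adjoint of an element of $\cW$ without constant term. This proves (i).

Write $T=p+q^*$ with $c(q)=0$. Then $a^*Tb=a^*(pb)+(qa)^*b$ and $c(qa)=0$, so (ii) follows from (i).

In each contribution \eqref{eq_terms} to $[a^*b]$, the sum of the time variables of $b$ equals the sum of those of $a$ plus the sum of those of the result. This is (iii).

The space $E_N$ is invariant under left translations. Hence \eqref{eq_terms} shows that $[a^*b]\in\cV_N$ for every $a$ when $b\in\cV_N$. By (i) and Lemma~\ref{lemm_alg}(ii), the map in (iv) is a norm limit of maps of finite rank.
\end{proof}

The existence of a bounded time-invariant factor in the next theorem follows from \cite{Po95}. What we need is that the factor and its inverse are again Volterra kernels. As in the proofs of Fej\'er--Riesz theorems surveyed in \cite{DR10}, we use a Schur complement.

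\begin{theo}\label{theo_factor}
Suppose that $T\in\cT$ satisfies $T\geq\delta I$ for some $\delta>0$. Then $T=G^*G$ for an invertible element $G$ of $\cW^{d\times d}$.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm_inverse}, $T^{-1}\in\cB$. Put $M:=T^{-1}\cdot[T]_+\in\cW_+^{d\times d}$. Lemma~\ref{lemm_corr}(ii) gives $[T(I-M)]_+=0$. Therefore
\[
D:=(I-M)^*T(I-M)\in\cT
\]
has no component of positive degree. Being self-adjoint, it has degree zero. Thus $D=\int_\bR\mu(\mathrm ds)\tau_s$ with $\mu\in(\bC\delta_0+L^1(\bR))^{d\times d}$.

For $f\in H_1^d$ we have $Mf\perp f$, and so $\langle Df,f\rangle\geq\delta\|f\|^2$. Every compactly supported function on $\bR$ can be translated into $(0,\infty)$. Hence the Fourier transform of $\mu$ is at least $\delta I$. By the theorem of Gohberg and Krein~\cite{GK60} on uniformly positive definite matrix functions in the Wiener algebra, this Fourier transform equals $\tilde g^*\tilde g$, where $\tilde g$ is the Fourier transform of an invertible element $g$ of $(\bC\delta_0+L^1(0,\infty))^{d\times d}$. Regarding $g$ as a kernel of degree zero and using $\tau_r^*\tau_s=\tau_{s-r}$, we get $D=g^*g$ on $\cH^d$.

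The operator $V:=D^{-1}(T(I-M))^*$ is a left inverse of $I-M$ and has no component of negative degree. Both $V$ and $M$ therefore act on the quotient of $\cH^d$ by $\bigoplus_{m>N}H_m^d$, on which $M$ is nilpotent. So $V$ is also a right inverse of $I-M$ on each of these quotients, and hence on $\cH^d$. By Lemma~\ref{lemm_inverse}, $V\in\cW^{d\times d}$. The kernel $G:=gV$ has the required properties.
\end{proof}

As an application, consider the controlled equation $X=\varphi+AX+Bu$, where $\varphi\in\cH^d$, $B\in\cW^{d\times m}$, and $A$ satisfies the conditions of Corollary~\ref{cor_PW}. We minimize $\langle QX,X\rangle+\langle Nu,u\rangle$ over $u\in\cH^m$, where the Hermitian matrices $Q$ and $N$ may be indefinite. Put $E:=(I+R)B$. By Lemma~\ref{lemm_corr} and \eqref{eq_sa}, we can write $E^*QE+N=P+P^*$ with $P\in\cW^{m\times m}$.

\begin{cor}
The cost is uniformly convex in $u$ if and only if $\hat P+\hat P^*\geq\delta I$ on $\bH$ for some $\delta>0$. In this case $P+P^*=G^*G$ with $G,G^{-1}\in\cW^{m\times m}$, and the optimal control is
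\[
u=-G^{-1}(EG^{-1})^*Q(\varphi+R\varphi).
\]
\end{cor}

\begin{proof}
Up to a constant, the cost is $\langle(P+P^*)u,u\rangle+2\operatorname{Re}\langle E^*Q(\varphi+R\varphi),u\rangle$. Apply Theorem~\ref{theo_transfer}(iii) and Theorem~\ref{theo_factor}.
\end{proof}

\section{The characteristic equation}\label{sec_char}

Throughout this section, $A$ is a $d\times d$ kernel of growth rate at most $\gamma$ with $c(A)=0$, and $F:=I-A$. By Lemma~\ref{lemm_alg}, the map $\lambda\mapsto F^{(\lambda)}$ is analytic on $(\gamma,\infty)$ and tends to $I$ as $\lambda\to\infty$. In particular, for each $\varphi\in\bigcup_\lambda\cH_\lambda^d$ the SVIE has a unique solution $X$ in $\bigcup_\lambda\cH_\lambda^d$.

\subsection{Discreteness of the mean-square spectrum}

\begin{defi}
The \emph{mean-square spectrum} of $A$ is
\[
\Sigma:=\{\lambda>\gamma\,|\,F^{(\lambda)}\text{ is not bounded below on }\cH^d\}.
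\]
\end{defi}

To show that $\lambda\notin\Sigma$, we look for a kernel $P$ with
\begin{equation}\label{eq_Lyap}
(F^{(\lambda)})^*P+P^*F^{(\lambda)}=2I.
\end{equation}
This is an analogue of the Lyapunov equation, in the form of the symmetric polynomial equation of control theory \cite{Je83}. It implies $\|\xi\|^2\leq\|P\xi\|\,\|F^{(\lambda)}\xi\|$, so that $F^{(\lambda)}$ is bounded below.

\begin{prop}\label{prop_discrete}
The set $\Sigma$ is bounded above and has no accumulation point in $(\gamma,\infty)$.
\end{prop}

\begin{proof}
The first assertion holds because $F^{(\lambda)}\to I$. Fix $\gamma<\kappa<\nu$ with $\nu\notin\Sigma$. We first show that $\Sigma$ has no accumulation point in $(\frac{\kappa+\nu}2,\nu)$.

By Theorem~\ref{theo_factor}, $(F^{(\nu)})^*F^{(\nu)}=G^*G$ with $G$ invertible in $\cW^{d\times d}$. Put $\Theta:=F^{(\nu)}G^{-1}$, so that $(F^{(\nu)})^*\Theta=G^*$. For $\sigma>\kappa$, define a real-linear operator on $\cW^{d\times d}$ by
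\[
\cL_\sigma b:=[G^*b]+\bigl[((\Theta b)^{(\nu-\kappa)})^*F^{(\kappa)}\bigr]^{(\sigma-\kappa)}+\mathrm{sk}(b),\qquad\mathrm{sk}(b):=c(bG^{-1})-c(bG^{-1})^*.
\]
By Lemma~\ref{lemm_corr}(ii), the first term is invertible, with inverse $b\mapsto[(G^{-1})^*b]$. The second term is compact by Lemma~\ref{lemm_corr}(iv), and analytic in $\sigma$ by Lemma~\ref{lemm_alg}(iii). The third term has finite rank.

We now relate $\cL_\sigma$ to \eqref{eq_Lyap}. For $\sigma\in(\kappa,\nu]$, put
\[
\lambda:=\frac{\sigma+\nu}2,\qquad\ep:=\frac{\nu-\sigma}2,\qquad P:=(\Theta b)^{(\ep)},\qquad T:=(F^{(\lambda)})^*P+P^*F^{(\lambda)}.
\]
Note that $\lambda+\ep=\nu$ and $\lambda-\kappa=(\sigma-\kappa)+\ep$. By Lemma~\ref{lemm_corr}(iii),
\[
[(F^{(\lambda)})^*P]=[(F^{(\nu)})^*\Theta b]^{(\ep)}=[G^*b]^{(\ep)},\qquad[P^*F^{(\lambda)}]=\bigl[((\Theta b)^{(\nu-\kappa)})^*F^{(\kappa)}\bigr]^{(\lambda-\kappa)}.
\]
Hence $(\cL_\sigma b)^{(\ep)}=[T]+\mathrm{sk}(b)$. The constant term of $[T]$ is Hermitian, whereas $\mathrm{sk}(b)$ is skew-Hermitian. Using \eqref{eq_sa}, we obtain for real $\beta$
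\begin{equation}\label{eq_key}
\cL_\sigma b=\beta I\quad\Longrightarrow\quad\mathrm{sk}(b)=0\ \text{ and }\ T=\beta I.
\end{equation}

Suppose that $\cL_\nu b=0$. Then \eqref{eq_key} gives $G^*b+b^*G=0$, that is, $bG^{-1}+(bG^{-1})^*=0$. By the first paragraph of Section~\ref{sec_factor}, $bG^{-1}$ is a constant skew-Hermitian matrix. Since $\mathrm{sk}(b)=0$, we get $b=0$. Thus $\cL_\nu$ is injective, and it is invertible by the Fredholm alternative.

We apply the analytic Fredholm theorem to the complexification of $\cL_\sigma$, on a connected complex neighborhood of $(\kappa,\infty)$. It shows that $\cL_\sigma$ is invertible for all $\sigma$ outside a set without accumulation points in $(\kappa,\infty)$. For each such $\sigma\leq\nu$ we can solve $\cL_\sigma b=2I$. By \eqref{eq_key}, this gives a solution of \eqref{eq_Lyap}, so $\frac{\sigma+\nu}2\notin\Sigma$. The claim follows.

Finally, suppose that $\Sigma$ has an accumulation point in $(\gamma,\infty)$, and let $\lambda_*$ be the largest one. Choose $\kappa\in(\gamma,\lambda_*)$. Since $\Sigma\cap(\lambda_*,\infty)$ is countable, there is $\nu\notin\Sigma$ with $\lambda_*<\nu<2\lambda_*-\kappa$. Then $\lambda_*\in(\frac{\kappa+\nu}2,\nu)$, which is a contradiction.
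\end{proof}

\subsection{Exponential solutions of BSVIEs}

For a frequency $z$ of size $p$ and vectors $v=(v_1,\dots,v_d)\in\bC^{dp}$ and $y\in\bC^p$, define a $\bC^d$-valued process $Y_{z,v,y}$ by
\[
Y_{z,v,y}(t):=\bigl(y^*\Phi_z(t)^*v_i\bigr)_{i=1}^d.
\]
It belongs to $\cH^d_{-\lambda}$ for every $\lambda<\rho(z)$, and
\begin{equation}\label{eq_pair}
\langle\xi,Y_{z,v,y}\rangle=v^*\hat\xi(z)y,\qquad\xi\in\cH_\lambda^d.
\end{equation}

\begin{defi}
A \emph{characteristic root} is a frequency $z$ with $\rho(z)>\gamma$ and $\det\hat F(z)=0$. If moreover $v^*\hat F(z)=0$, we call $Y_{z,v,y}$ an \emph{exponential solution} attached to $z$.
\end{defi}

By \eqref{eq_conv} and \eqref{eq_pair}, an exponential solution annihilates $F\cH_\lambda^d$ for $\gamma<\lambda<\rho(z)$. It therefore solves $Y=A^*Y$. To construct exponential solutions, we use the following lemma. It is a vector-valued form of the description of rational elements of the Fock space in \cite{JMS21}.

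\begin{lemm}\label{lemm_finite}
Let $\cN\neq\{0\}$ be a finite-dimensional subspace of $\cH^d$ which is invariant under $U_0^*$ and $U_1^*$. Then $\cN=\{Y_{z,v,y}\,|\,y\in\bC^p\}$ for some $z\in\bH$ of size $p=\dim\cN$ and some $v\neq0$. If $a\in\cW^{d\times d}$ and $\cN\perp a\cH^d$, then $v^*\hat a(z)=0$.
\end{lemm}

\begin{proof}
Choose a basis $Y^1,\dots,Y^p$ of $\cN$, and consider the row vector $\pi(\xi):=(\langle\xi,Y^k\rangle)_{k=1}^p$. The map $\pi$ is onto. By invariance, $\pi(U_i\xi)=\pi(\xi)x_i$ for some matrices $x_0,x_1$.

The vectors $U_{w_n}\cdots U_{w_1}\xi$ with $|w|=n$ have norm $\|\xi\|$. They are orthogonal to each other and to $\cP_{n-1}^d$. By Bessel's inequality,
\[
\sum_{|w|=n}|\pi(\xi)x_w|^2\leq\|\xi\|^2\sum_{k=1}^p\operatorname{dist}(Y^k,\cP_{n-1}^d)^2\longrightarrow0.
\]
So the positive map $\Psi(M):=x_0Mx_0^*+x_1Mx_1^*$ satisfies $\Psi^n(I)\to0$, and its spectral radius is less than one. The matrix $M:=\sum_{n\geq0}\Psi^n(I)$ is positive definite, and $M-\Psi(M)=I$. A change of basis replaces $\pi$ by $\pi M^{1/2}$ and $x_i$ by $M^{-1/2}x_iM^{1/2}$. We may therefore assume that $x_0x_0^*+x_1x_1^*<I$.

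Let $z\in\bH$ correspond to $(x_0,x_1)$ as in Lemma~\ref{lemm_Cayley}. Put $v_i^*:=\pi(\epsilon_i\ell)$, where $(\epsilon_i)$ is the standard basis of $\bC^d$. Then $\pi(\epsilon_ie_w)=v_i^*x_w$. By \eqref{eq_hatbasis}, $\pi(\xi)=v^*\hat\xi(z)\hat\ell^{-1}$ for all $\xi$, and \eqref{eq_pair} gives the first assertion. Taking $\xi=a(\epsilon_i\ell)$ for $i=1,\dots,d$ gives the second.
\end{proof}

\begin{prop}\label{prop_synthesis}
Suppose that $a\in\cW^{d\times d}$ is bounded below on $\cH^d$. Then $\ker a^*$ is the closed linear span of the processes $Y_{z,v,y}$ with $\rho(z)>0$ and $v^*\hat a(z)=0$.
\end{prop}

\begin{proof}
These processes belong to $\ker a^*$ by \eqref{eq_conv} and \eqref{eq_pair}. For the converse, suppose that $\|a\xi\|\geq\delta\|\xi\|$. By Lemma~\ref{lemm_alg}(ii), there is a matrix of polynomials $b$ with $\|a-b\|\leq\delta/3$. Then $b$ is bounded below and
\begin{equation}\label{eq_close}
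\|(a-b)\xi\|\leq\tfrac12\|b\xi\|.
\end{equation}
Let $N_0$ be the largest length of a word occurring in $b$, and let $N\geq N_0$.

Every $\xi\in\cH^d$ can be written as $\xi^0+U_0U_0^*\xi+U_1U_1^*\xi$ with $\xi^0\in\cP_0^d$. Since $b$ commutes with $U_0$ and $U_1$,
\[
U_i^*b\xi=bU_i^*\xi+U_i^*b\xi^0\in b\cH^d+\cP_N^d.
\]
Thus the closed subspace $b\cH^d+\cP_N^d$ is invariant under $U_0^*$ and $U_1^*$. Its orthogonal complement $\cQ_N$ is invariant under $U_0$ and $U_1$, and $b\cH^d\oplus\cQ_N$ has finite codimension. The spaces $\cQ_N$ decrease to $\{0\}$.

Now we replace $b$ by $a$, keeping $\cQ_N$ fixed. For $\theta\in[0,1]$, consider the operator
\[
\cH^d\times\cQ_N\ni(\xi,q)\longmapsto b\xi+q+\theta(a-b)\xi\in\cH^d.
\]
By \eqref{eq_close} and $q\perp b\xi$, the norm of the image is at least $\frac12(\|b\xi\|^2+\|q\|^2)^{1/2}$. All these operators are therefore bounded below, and the codimension of their range does not depend on $\theta$. For $\theta=1$ we find that
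\[
\cM_N:=a\cH^d+\cQ_N
\]
is a closed subspace of finite codimension, and that the sum is direct. This subspace is invariant under $U_0$ and $U_1$. By Lemma~\ref{lemm_finite}, $\cM_N^\perp$ consists of processes of the stated form.

If $\varphi=a\xi_N+q_N$ with $q_N\in\cQ_N$ for every $N\geq N_0$, then $q_N$ is independent of $N$, because the sum $a\cH^d+\cQ_{N_0}$ is direct. Hence $q_N=0$. This shows that $\bigcap_N\cM_N=a\cH^d$. Consequently, $\bigcup_N\cM_N^\perp$ is dense in $(a\cH^d)^\perp=\ker a^*$.
\end{proof}

\subsection{The main theorem}

We say that a characteristic root $z$ with $\rho(z)>\chi(\varphi)$ is \emph{excited} by $\varphi$ if $\operatorname{ran}\hat\varphi(z)\not\subset\operatorname{ran}\hat F(z)$. The supremum of the empty set is taken to be $\gamma$.

\begin{theo}\label{theo_main}
Let $A$ be a $d\times d$ kernel of growth rate at most $\gamma$ with $c(A)=0$. Then $\Sigma\cap[\lambda,\infty)$ is finite for every $\lambda>\gamma$, and the following hold.
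\begin{itemize}
\item[(i)] Let $\lambda>\gamma$. The BSVIE $Y=\psi+A^*Y$ has a solution in $\cH_{-\lambda}^d$ for every $\psi\in\cH_{-\lambda}^d$ if and only if $\lambda\notin\Sigma$. In this case, the solutions of $Y=A^*Y$ in $\cH_{-\lambda}^d$ form the closed linear span of the exponential solutions attached to the roots with $\rho(z)>\lambda$.
\item[(ii)] Let $\lambda\in(\gamma,\infty)\setminus\Sigma$ and $\varphi\in\cH_\lambda^d$. The solution of the SVIE $X=\varphi+AX$ belongs to $\cH_\lambda^d$ if and only if $\varphi$ excites no root with $\rho(z)>\lambda$.
\item[(iii)] We have
\[
\lambda_0:=\sup\{\rho(z)\,|\,\rho(z)>\gamma,\ \det(I-\hat A(z))=0\}=\sup\Sigma.
\]
For $\lambda>\gamma$, the kernel $A^{(\lambda)}$ has a resolvent in $\cW^{d\times d}$ if and only if $\lambda>\lambda_0$. The same condition characterizes the unique solvability, for all free terms, of the SVIE in $\cH_\lambda^d$ and of the BSVIE in $\cH_{-\lambda}^d$.
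\item[(iv)] If $\chi(\varphi)\leq\gamma$, the solution of the SVIE satisfies
\[
\max\{\chi(X),\gamma\}=\sup\{\rho(z)\,|\,z\text{ is a root excited by }\varphi\}\in\Sigma\cup\{\gamma\}.
\]
\end{itemize}
\end{theo}

\begin{proof}
The finiteness is Proposition~\ref{prop_discrete}.

(i) Multiplication by $e^{\lambda t}$ turns the operator $I-A^*$ on $\cH_{-\lambda}^d$ into $(F^{(\lambda)})^*$ on $\cH^d$. The latter is surjective if and only if $F^{(\lambda)}$ is bounded below. Now apply Proposition~\ref{prop_synthesis} to $a=F^{(\lambda)}$, and replace $\Lambda$ by $\Lambda+\lambda$.

(ii) We have $X\in\cH_\lambda^d$ if and only if $\varphi$ lies in the closed subspace $F\cH_\lambda^d$. By (i) and \eqref{eq_pair}, this holds if and only if $v^*\hat\varphi(z)=0$ whenever $\rho(z)>\lambda$ and $v^*\hat F(z)=0$.

(iii) The set of $\lambda>\gamma$ for which $F^{(\lambda)}$ is invertible is open and nonempty. By Lemmas~\ref{lemm_inverse} and \ref{lemm_alg}(iii), it contains with each point all larger numbers. So it is an interval $(\lambda_1,\infty)$, and $\sup\Sigma\leq\lambda_1$. If $\lambda_1>\gamma$, then $F^{(\lambda_1)}$ is a non-invertible limit of invertible operators, and hence is not bounded below. Thus $\lambda_1=\sup\Sigma$.

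A root with $\rho(z)>\lambda>\gamma$ gives a nonzero solution of $Y=A^*Y$ in $\cH_{-\lambda}^d$. Hence $\lambda_0\leq\lambda_1$. Conversely, let $\lambda\in(\gamma,\lambda_1)\setminus\Sigma$. Then $F^{(\lambda)}$ is bounded below but not invertible, so its adjoint has a nonzero kernel. By (i), there is a root with $\rho(z)>\lambda$. Such $\lambda$ are dense in $(\gamma,\lambda_1)$, and so $\lambda_0=\lambda_1$. The remaining statements follow from Corollary~\ref{cor_PW}.

(iv) The equality follows from (ii), since $(\gamma,\infty)\setminus\Sigma$ is dense in $(\gamma,\infty)$. Suppose that $\lambda:=\chi(X)$ lies in $(\gamma,\infty)\setminus\Sigma$. For $\nu$ near $\lambda$, the operator $M(\nu):=((F^{(\lambda)})^*F^{(\nu)})^{-1}(F^{(\lambda)})^*$ is a left inverse of $F^{(\nu)}$. The $\cH^d$-valued function
\[
\nu\longmapsto(I-F^{(\nu)}M(\nu))(e^{-\nu t}\varphi)
\]
is analytic near $\lambda$, and it vanishes exactly when $X\in\cH_\nu^d$. It vanishes for $\nu>\lambda$, and hence also for some $\nu<\lambda$. This contradicts the definition of $\chi(X)$.
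\end{proof}

\begin{exam}
Consider the scalar fractional SDE with delay and noisy memory from \cite[Section 3]{Ha23}, with time-homogeneous coefficients:
\[
{}^{\mathrm C}\!D^\alpha_{0+}X=\mu X+V+(\sigma X+V)\frac{\mathrm dW}{\mathrm dt},\qquad X(0)=1,
\]
where
\[
V(t)=\int_0^tm_1(t-s)X(s)\rd s+\int_0^tm_2(t-s)X(s)\rd W(s).
\]
Here $\alpha\in(\frac12,1]$, and $m_1,m_2$ are bounded, so we can take $\gamma=0$. Put $\tilde m_i(\Lambda):=\int_0^\infty m_i(t)e^{-t\Lambda}\rd t$. By \eqref{eq_conv}, the characteristic equation is
\[
\det\Bigl(\Lambda^\alpha-\mu I-\sigma C-(I+C)\bigl(\tilde m_1(\Lambda)+\tilde m_2(\Lambda)C\bigr)\Bigr)=0.
\]
The transform $\hat\varphi=\Lambda^{-1}$ of the free term is invertible, so every root is excited. Hence $\chi(X)>0$ if and only if there is a root with $\rho(z)>0$. In that case $\chi(X)$ is the supremum of the real parts of the roots.
\end{exam}

\begin{exam}\label{exam_FBS}
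We show that matrices of unbounded size are needed, even for the fractional Black--Scholes equation without drift. Let $A=L(k)$ with $k(t)=\sigma t^{\alpha-1}/\Gamma(\alpha)$, where $\sigma>0$ and $\alpha\in(\frac12,1)$. Put $k_\lambda:=e^{-\lambda t}k$. Then $A^{(\lambda)}$ is $\|k_\lambda\|$ times a non-unitary isometry. Hence $\Sigma=\{\lambda_0\}$, where $\|k_{\lambda_0}\|=1$. Theorem~\ref{theo_main} gives
\[
\sup\{\rho(z)\,|\,\rho(z)>0,\ \det(\Lambda^\alpha-\sigma C)=0\}=\lambda_0=\frac12\Bigl(\frac{\sigma^2\Gamma(2\alpha-1)}{\Gamma(\alpha)^2}\Bigr)^{1/(2\alpha-1)}.
\]
The dual BSVIE is solvable for all free terms for every positive weight other than $\lambda_0$, and uniquely so exactly for the weights above $\lambda_0$.

Let $z$ be a root of size $p$ with $\rho(z)>\lambda>0$. By Lemma~\ref{lemm_Cayley}(i), we may assume that $(\Lambda-\lambda,C)\in\bH$. Choose a unit vector $v$ with $\hat A(z)v=v$, and put $f(t):=v^*e^{-t(\Lambda-\lambda)}Cv$. Then $\int_0^\infty k_\lambda f\rd t=1$. Also $|f(t)|^2\leq-\frac{\mathrm d}{\mathrm dt}|e^{-t(\Lambda-\lambda)^*}v|^2$, so $\|f\|\leq1$. The left translates of $f$ span a space of dimension at most $p$.

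If we could let $\lambda\uparrow\lambda_0$ with $p$ bounded, the functions $f$ would converge to $k_{\lambda_0}$ in $L^2$. By the continuity of Gram determinants, the left translates of $k_{\lambda_0}$ would span a finite-dimensional space. This is false for $\alpha<1$. Thus the supremum is not attained, and it cannot be approached by roots of bounded size.
\end{exam}

\end{document}
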